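# Learning Markov Chain Choice from Small Assortments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much sales data is needed to learn the Markov chain choice model of Blanchet, Gallego and Goyal. Two such models on $n$ products that agree within $\delta$ on assortments of at most three products agree within $9n^2\delta$ on every assortment, and the order $n^2$ is sharp. No condition on arrival probabilities, no-purchase probabilities or mixing is required. A fixed experiment on these small assortments predicts all choice distributions within $\varepsilon$ from $O(n^6\varepsilon^{-2}\log n)$ customers. Conversely, every fixed experiment needs $\Omega(n^6\varepsilon^{-2})$ customers, whatever its assortment sizes, and no finite number suffices with assortments of at most two products. For fixed experiments and worst-case prediction error, this settles the trade-off between assortment size and sample size raised by Gupta and Hsu, up to a logarithmic factor. We also give a polynomial-time algorithm that turns polynomially many observations into an explicit Markov chain that is accurate on all assortments.

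*Keywords*: discrete choice, Markov chains, assortment planning, sample complexity.

## 1 Introduction

A shopper who does not find her preferred product on the shelf often buys a substitute. The seller sees the final purchase, but not the products she looked for first. From such records, collected on a few assortments, the seller has to predict sales on exponentially many assortments that were never offered.

The Markov chain choice model of Blanchet, Gallego and Goyal (2016) is a standard tool for this task. A customer moves between products according to a Markov chain until she finds an available one or leaves. The model contains the multinomial logit, accommodates much richer substitution patterns, and still permits efficient assortment optimization once its parameters are known.

How much data the model requires is less well understood. Blanchet et al. recover the parameters from exact choice probabilities on assortments of $n-1$ and $n$ products. Gupta and Hsu (2017) show that assortments of two and three products also suffice, and leave open how small and large assortments compare in sample complexity. Exact identification does not answer this question. Both procedures divide by probabilities that may be arbitrarily small. Moreover, a customer may circulate within a group of products for a very long time, so that transitions far too rare to estimate decide what she buys. Since the parameters cannot be estimated uniformly well, we measure accuracy by the largest prediction error over all assortments.

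We first show that, under this criterion, the model is never ill-conditioned. Choices from at most three products determine all other choices with an error amplification of at most $9n^2$. The proof writes each purchase probability as a combination of purchase probabilities from singletons and pairs. The coefficients are controlled by a balanced flow associated with the chain, and their sum is bounded by a version of Foster's theorem on electrical networks.

Next, we find the sample complexity of experiments whose assortments are fixed in advance. It is $n^6/\varepsilon^2$ up to a factor $\log n$. The upper bound uses assortments of at most three products and one linear program per prediction. The lower bound allows assortments of every size. Thus, in the worst case, two products are too few, and going beyond three saves at most a logarithmic factor.

Finally, we fit an explicit Markov chain to the data in polynomial time, again with no assumption on the true chain. Every assortment optimization algorithm designed for known parameters therefore retains its guarantee, up to an additive error, when it is run from polynomially many observed choices.

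Section 2 introduces the model. Section 3 contains the stability theorem and the sample complexity bounds, and Section 4 constructs the fitted chain. Section 5 discusses earlier work and Section 6 lists the remaining questions. Proofs are in Appendix A.

## 2 Model

Let $N=\{1,\dots,n\}$ be the set of products, and let $0$ denote the no-purchase option, which is always available. An assortment is a non-empty set $S\subseteq N$. We write $N_0=N\cup\{0\}$ and $S+u=S\cup\{u\}$.

### 2.1 Markov chain choice

**Definition 1.** An *MC model* consists of a distribution $\lambda$ on $N_0$ and a transition matrix $P$ on $N_0$ for which $0$ is absorbing and is reached almost surely from every state.

A customer starts in a state drawn from $\lambda$ and follows $P$. When offered $S$, she chooses the first state of $S\cup\{0\}$ that she visits, the initial state included. For $A\subseteq S$, let $H_u(A,S)$ be the probability that a customer starting at $u$ chooses a product in $A$. The choice probabilities are
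$$p(A,S)=\sum_{u\in N_0}\lambda_uH_u(A,S).$$
We write $v$ for $A=\{v\}$, and often refer to a model by its choice probabilities $p$.

For $A\subseteq T\subseteq S$, the strong Markov property at the first visit to $S\cup\{0\}$ gives
$$p(A,T)=\sum_{u\in S}p(u,S)H_u(A,T).\tag{1}$$
We use two consequences, the first of which is Lemma 1 of Gupta and Hsu (2017):
$$p(A,T)-p(A,T+u)=p(u,T+u)H_u(A,T)\qquad(u\in N\setminus T),\tag{2}$$
$$p(v,S)\le p(v,T)\le p(v,S)+p(S\setminus T,S)\qquad(v\in T\subseteq S).\tag{3}$$

### 2.2 Learning from sales

For two arrays of choice probabilities, define
$$d(p,p')=\max_S\sum_{v\in S}|p(v,S)-p'(v,S)|,\qquad d_3(p,p')=\max_{v\in T,\ |T|\le3}|p(v,T)-p'(v,T)|.$$
The distance $d$ is at least the largest total variation distance between corresponding choice distributions, and at most twice that distance.

An *experiment* offers assortments to a given number of independent customers, records their choices, and returns predictions $\tilde p(v,S)$ for all $v\in S\subseteq N$. It is *fixed* if the assortments are selected, possibly at random, before any choice is seen. An *adaptive* experiment may base each assortment on earlier choices.

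**Definition 2.** An experiment is *$(\varepsilon,\beta)$-accurate* if, under every MC model $p$, it achieves $d(\tilde p,p)\le\varepsilon$ with probability at least $1-\beta$.

## 3 Small assortments

### 3.1 Stability

Equation (1) expresses choices from small assortments through choices from a large one. The following proposition inverts this system with bounded coefficients.

**Proposition 1.** *For every MC model and assortment $S$, there are numbers $c_{wv}\in[0,1]$, indexed by distinct $w,v\in S$, such that $\sum_{w\ne v}c_{wv}\le2|S|$ and*
$$\mathbf 1\{u=v\}=H_u(v,\{v\})-\sum_{w\in S\setminus\{v\}}c_{wv}H_u(w,\{v,w\})\qquad\text{for all }u,v\in S.\tag{4}$$

*Proof.* See Appendix A.2.

Multiplying (4) by $p(u,S)$ and summing over $u$ yields
$$p(v,S)=p(v,\{v\})-\sum_{w\in S\setminus\{v\}}c_{wv}\,p(w,\{v,w\}).$$
In words, product $v$ sells to everyone who would eventually reach it, except those intercepted by a competitor. Each lost customer is charged to the last competitor on her path to $v$. Although there are $|S|(|S|-1)$ coefficients, their total is only linear in $|S|$. This leads to our first main result.

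**Theorem 1.**

*(i) Any two MC models $p,p'$ satisfy, for every assortment $S$,*
$$\sum_{v\in S}|p(v,S)-p'(v,S)|\le9|S|^2\,d_3(p,p').$$

*(ii) For every $n\ge6$, there are MC models $p\ne p'$ with $d(p,p')\ge\frac{n^2}{40}\,d_3(p,p')$.*

*Proof.* See Appendix A.3.

Part (ii) and all of our lower bounds come from one example.

**Example 1.** Let $n\ge6$ and $k=2\lfloor n/6\rfloor$. There are $k$ *sources* and $k$ pairs of *twins* $(j,+),(j,-)$. The other $n-3k\ge n/2$ products are *gates*. Half of the sources have sign $a_u=1$ and half have sign $a_u=-1$. Fix $b\in\{-1,1\}^k$, $\theta\in(0,1]$ and a small $\gamma>0$.

Every customer passes through all gates in a fixed order and then moves to a uniformly random source. From source $u$ she moves to $(j,\pm)$ with probability $(1\pm\theta a_ub_j)/(2k)$. From a twin she moves to $0$ with probability $\gamma^2$, to a uniformly random twin with probability $\gamma$, and otherwise to the other member of its pair.

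As $\gamma\to0$, an assortment carries information about $b_j$ only if it contains both members of pair $j$, at least one source, and no gate. On a triple, $b_j$ affects sales by at most $\theta/k^2$. On the assortment of all twins and all negative sources, these effects add up, and replacing $b$ by $-b$ changes sales by $\theta$ in total. Appendix B gives the calculations.

### 3.2 Prediction

Suppose that we have estimates $q(v,T)\in[0,1]$ for all $v\in T$ with $|T|\le3$. They need not be consistent with any MC model. Fix a tolerance $\kappa>0$ and a target assortment $S$ of size $s$. Let
$$I(S)=\{(w,T):w\in T\subseteq S,\ |T|\le2\}.$$
For $i=(w,T)\in I(S)$ and $u\in S$, put $g_i(u)=H_u(w,T)$. Guided by (2), we estimate this number by
$$\hat g_i(u)=\begin{cases}\mathbf 1\{u=w\},&u\in T,\\[1mm] \dfrac{q(w,T)-q(w,T+u)}{q(u,T+u)+\kappa},&u\notin T.\end{cases}$$
The estimate is poor when $u$ rarely sells in $T+u$. By (3), however, $u$ then also rarely sells in $S$. We impose this restriction through the polytope $X(S)$ of vectors $x\in\mathbb R_+^S$ with $\sum_ux_u\le1$ and
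$$x_u\le2\bigl(q(u,T+u)+\kappa\bigr)\qquad\text{for all }u\in S,\ T\subseteq S\setminus\{u\},\ |T|\in\{1,2\}.$$
For $y\in\mathbb R^{I(S)}$, let $\|y\|_*$ be the sum of the $3s$ largest values $|y_i|$, or of all of them if there are fewer. Our prediction is
$$\tilde p(\cdot,S)\in\arg\min_{x\in X(S)}\|\hat y(x)\|_*,\qquad \hat y_i(x)=\sum_{u\in S}x_u\hat g_i(u)-q(w,T).\tag{5}$$
This is a linear program of polynomial size, because $\|y\|_*=\min_{t\ge0}\{3st+\sum_i(|y_i|-t)^+\}$.

**Proposition 2.** *If $d_3(q,p)\le\kappa$ for an MC model $p$, then $d(\tilde p,p)\le48n^2\kappa$.*

*Proof.* See Appendix A.4.

Proposition 2 allows arbitrary errors in $q$, including systematic ones. Sampling errors partly cancel, which saves a factor $n$ in the number of customers.

### 3.3 Sample complexity

**Theorem 2.** *For all $\varepsilon,\beta\in(0,1/2)$, there is an $(\varepsilon,\beta)$-accurate fixed experiment that offers only assortments of at most three products and uses*
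$$O\!\left(\frac{n^6}{\varepsilon^2}\log\frac n\beta\right)$$
*customers. Its prediction for any given assortment is computed in polynomial time by (5).*

*Proof.* See Appendix A.5.

The next theorem shows that neither the exponent six nor the size three can be reduced.

**Theorem 3.** *There is an absolute constant $c>0$ such that the following hold for $n\ge6$ and $0<\varepsilon\le1/128$.*

*(i) Every $(\varepsilon,1/3)$-accurate fixed experiment uses at least $cn^6/\varepsilon^2$ customers, whatever the sizes of its assortments.*

*(ii) Every $(\varepsilon,1/3)$-accurate adaptive experiment with assortments of at most $\bar s$ products uses at least $cn^5/(\bar s^4\varepsilon^2)$ customers.*

*(iii) No experiment with assortments of at most two products is $(\varepsilon,1/3)$-accurate.*

*Proof.* See Appendix A.6.

A large assortment can test many substitution patterns at once. But a single product that customers always find first hides all of them, and a fixed experiment cannot know which products these are. In Example 1, for instance, assortments of $n-1$ or $n$ products reveal nothing about $b$. Since choice probabilities are continuous in $(\lambda,P)$, Theorem 3 remains true if all arrival probabilities and all transition probabilities out of products are required to be positive.

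## 4 Fitting a chain

The predictions (5) need not come from a single MC model, whereas optimization algorithms take a pair $(\lambda,P)$ as input. Estimating each row of $P$ to small additive error does not solve this problem. In Example 1, the transitions out of a pair of twins have probability $O(\gamma)$, yet they determine the purchase whenever neither twin is offered.

We therefore fit the *flows* between states. The requirement that inflow equal outflow is linear. Errors are then allowed in proportion to the flow on each edge, so that rare and frequent transitions are handled on their own scales within one linear program.

**Theorem 4.** *Let $\varepsilon\in(0,1)$ be rational, $\eta=\varepsilon/(108n^3)$ and $\tau=\eta^2/3$. Given oracle access to rational predictions $\tilde p$ with $d(\tilde p,p)\le\tau$ for some MC model $p$, one can compute in polynomial time an MC model $(\hat\lambda,\hat P)$ with $d(\hat p,p)\le\varepsilon$.*

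*In particular, such a model can be computed in polynomial time, with probability at least $1-\beta$, from a fixed experiment with $O(n^{18}\varepsilon^{-4}\log(n/\beta))$ customers and assortments of at most three products.*

*Proof.* See Appendix A.7.

We have not optimized this exponent. If running time is disregarded, the sample size of Theorem 2 suffices, since one may return any MC model within distance $\varepsilon$ of $\tilde p$.

For prices $r\in[0,1]^N$, the revenues $\sum_{v\in S}r_vp(v,S)$ and $\sum_{v\in S}r_v\hat p(v,S)$ differ by at most $d(\hat p,p)$. This gives the following consequence.

**Corollary 1.** *Let $\hat p$ be the model of Theorem 4. Consider any prices in $[0,1]$, any family of feasible assortments, and any $\alpha\in(0,1]$. An assortment that is $\alpha$-approximately optimal under $\hat p$ earns at least $\alpha\,\mathrm{OPT}-2\varepsilon$ under $p$, where $\mathrm{OPT}$ is the optimal revenue under $p$.*

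The prices and constraints may be chosen after the data are collected. The corollary applies, for example, to the unconstrained algorithms of Blanchet et al. (2016) and Feldman and Topaloglu (2017), and to the constant-factor algorithms of Désir et al. (2020) for cardinality and capacity constraints.

## 5 Related literature

The closest work is Gupta and Hsu (2017). They prove exact identification from assortments of sizes $r$ and $r+1$, for $2\le r\le n-1$, by showing that certain linear systems have full rank. We use their identity (2). Proposition 1 replaces the rank argument by an explicit inverse whose size is bounded for every chain, and this is what permits a uniform finite-sample theory.

Şimşek and Topaloglu (2018) estimate the model by expectation-maximization. Gallego and Lu (2021) and Li et al. (2025) give learning algorithms with regret guarantees for assortment optimization, the latter by estimating arrival and transition probabilities through linear systems. Their objective is revenue at given prices. To our knowledge, no earlier result predicts all assortments with a sample size that depends only on the number of products, the accuracy and the confidence.

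Prediction on all assortments has been studied for other models. For the multinomial logit, Chierichetti et al. (2026) show that pairwise comparisons suffice, with a nearly linear number of adaptive queries or a nearly quadratic number of fixed ones. Their lower bounds encode coins in pairs of items, as does Example 1. For general random utility models, Chierichetti et al. (2024) show that assortments of size $\Theta(\sqrt n)$ are necessary and sufficient for small constant error, even with exact data. MC models lie between these two classes (Berbeglia, 2016), and Theorem 1 shows that bounded size still suffices for them. Cherapanamjeri et al. (2026) find a related contrast between pairs and triples in the correlated probit model.

Our tools are classical. Proposition 1 is a last-exit decomposition. Lemma 2 adapts the theorem of Foster (1949), which Tetali (1994) extended to non-reversible chains, and uses the standard comparison of a chain with its symmetrization (see Gaudillière and Landim, 2014). Representing a chain by a balanced flow is also the basis of the directed Laplacian solvers of Cohen et al. (2016). The lower bounds use Assouad's method (see Tsybakov, 2009).

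## 6 Conclusion

The Markov chain choice model can be learned with polynomial data and in polynomial time, without any non-degeneracy assumption. Assortments of three products are necessary and sufficient. Among fixed experiments they attain the optimal sample size $n^6/\varepsilon^2$ up to a logarithmic factor.

Two questions remain besides that factor. The first concerns adaptive experiments. With bounded assortments our results place the exponent of $n$ between five and six, and large assortments may help once the seller can learn which products to withhold. The second is whether an explicit chain can be fitted in polynomial time at the sample size of Theorem 2.

## A Proofs

### A.1 Auxiliary results

Let $W\subseteq N$. A *circulation* on $W\cup\{0\}$ is an array $Q_{xy}\ge0$ with $Q_{xx}=0$ and $\sum_yQ_{xy}=\sum_yQ_{yx}=:D_x$ for every $x$. We call it *admissible* if $Q_{0u}\ge1$ for all $u\in W$. Its Laplacian is
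$$(Lf)(x)=\sum_yQ_{xy}\bigl(f(x)-f(y)\bigr).$$

**Lemma 1.**

*(i) If $Q$ is admissible, the chain with transitions $Q_{uy}/D_u$ for $u\in W$ reaches $0$ almost surely.*

*(ii) Let a chain $P$ on $W\cup\{0\}$ be absorbed at $0$ almost surely. For $u,v\in W$, let $G_{uv}$ be the expected number of visits to $v$ from $u$, and let $\pi_v=\sum_{u\in W}G_{uv}$. Then $Q_{0u}=1$ and $Q_{uy}=\pi_uP_{uy}$, for $u\in W$ and $y\ne u$, define an admissible circulation. It satisfies $(Lf)(u)=\pi_u(f(u)-(Pf)(u))$ on $W$.*

*Proof.* (i) Every non-empty subset of $W$ has positive inflow, hence positive outflow. So no such subset is closed.

(ii) The identity $G=I+GP_{WW}$ gives $\pi_v=1+\sum_{u\in W}\pi_uP_{uv}$. Subtracting $\pi_vP_{vv}$ from both sides shows that inflow equals outflow at $v\in W$. Balance at $0$ follows because the imbalances sum to zero. The formula for $L$ is immediate. ∎

**Lemma 2.** *Let $Q$ be admissible and $\emptyset\ne U\subseteq W$. The principal submatrix $L_U$ is invertible. Let $K$ be its inverse, extended by zero to all pairs of states, and put $R_{xy}=K_{xx}+K_{yy}-K_{xy}-K_{yx}$. Then:*

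*(a) $\sum_{x,y}Q_{xy}R_{xy}\le2|U|$;*

*(b) $|K_{zx}-K_{zy}|\le R_{xy}$ for all states $x,y,z$;*

*(c) $K_{xx}-K_{xy}K_{yx}/K_{yy}\le R_{xy}$ for $x,y\in U$.*

*Proof.* By Lemma 1(i), the chain of $Q$ leaves $U$ almost surely. Hence $L_U$ is invertible, and for $x,y\in U$ the number $D_yK_{xy}$ is the expected number of visits to $y$ from $x$ before leaving $U$. This gives $0\le K_{xy}\le K_{yy}$, and $K_{yy}>0$ for $y\in U$.

The reversed circulation $Q^\top$ has Laplacian $L^\top$. Its chain also leaves $U$, since it moves from each $u\in W$ to $0$ with positive probability. The same argument therefore applies to $K^\top$. Thus, for all states $x,y$,
$$0\le K_{xy}\le\min\{K_{xx},K_{yy}\}.\tag{6}$$

(a) Let $\chi_{xy}$ be the restriction of $\mathbf 1_x-\mathbf 1_y$ to $U$. For $f$ supported on $U$, flow balance gives
$$f^\top L_Uf=\tfrac12\sum_{x,y}Q_{xy}\bigl(f(x)-f(y)\bigr)^2.$$
Hence
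$$\bar L:=\tfrac12(L_U+L_U^\top)=\tfrac12\sum_{x,y}Q_{xy}\chi_{xy}\chi_{xy}^\top,$$
and $\bar L$ is positive definite because $Q_{0u}\ge1$. For $f=L_U^{-1}\chi_{xy}$ we have $R_{xy}=\chi_{xy}^\top f=f^\top\bar Lf\ge0$. By Cauchy–Schwarz,
$$R_{xy}^2\le(\chi_{xy}^\top\bar L^{-1}\chi_{xy})(f^\top\bar Lf),$$
so $R_{xy}\le\chi_{xy}^\top\bar L^{-1}\chi_{xy}$. Therefore $\sum_{x,y}Q_{xy}R_{xy}\le\operatorname{tr}(\bar L^{-1}\cdot2\bar L)=2|U|$.

(b) The function $f(z)=K_{zx}-K_{zy}$ vanishes outside $U$ and satisfies $Lf=0$ on $U\setminus\{x,y\}$. Each of its values is therefore a convex combination of $f(x)$, $f(y)$ and $0$. By (6), $f(y)\le0\le f(x)$. Hence $|f(z)|\le f(x)-f(y)=R_{xy}$.

(c) The right side minus the left side equals $(K_{yy}-K_{xy})(K_{yy}-K_{yx})/K_{yy}$, which is non-negative by (6). ∎

### A.2 Proof of Proposition 1

Observe the chain only at its visits to $S\cup\{0\}$. This gives a chain $P^S$ on $S\cup\{0\}$ that is absorbed at $0$, with the same values $H_u(w,T)$ for $u\in S$ and $T\subseteq S$. For this chain, let $G_{uw}$ be the expected number of visits to $w$ from $u$, and let $G^v_{uw}$ count only visits before the first visit to $v$. Define
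$$c_{wv}=G^v_{ww}P^S_{wv}.$$
This is the probability that the chain started at $w$ reaches $v$ and first enters it from $w$. So $c_{wv}\in[0,1]$.

For $u=v$, both sides of (4) equal one. For $u\ne v$, decompose according to the state from which $v$ is first entered:
$$H_u(v,\{v\})=\sum_{w\in S\setminus\{v\}}G^v_{uw}P^S_{wv}=\sum_{w\in S\setminus\{v\}}H_u(w,\{v,w\})\,G^v_{ww}P^S_{wv}.$$
This proves (4).

Take the circulation of Lemma 1(ii) for $P^S$, with $W=U=S$. Then $K_{uw}=G_{uw}/\pi_w$. The probability of reaching $v$ from $w$ is $G_{wv}/G_{vv}$, so $G^v_{ww}=G_{ww}-G_{wv}G_{vw}/G_{vv}$. By Lemma 2(c),
$$c_{wv}=Q_{wv}\left(K_{ww}-\frac{K_{wv}K_{vw}}{K_{vv}}\right)\le Q_{wv}R_{wv}.$$
Lemma 2(a) bounds the sum by $2|S|$. ∎

We record the form in which the proposition is used. In the notation of Section 3.2, every $z\in\mathbb R^S$ satisfies
$$\|z\|_1\le\Bigl\|\Bigl(\sum_{u\in S}z_ug_i(u)\Bigr)_{i\in I(S)}\Bigr\|_*.\tag{7}$$
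Indeed, call the vector on the right $y$. By (4), $z_v=y_{(v,\{v\})}-\sum_{w}c_{wv}y_{(w,\{v,w\})}$. Each index of $I(S)$ occurs for exactly one $v$. Hence $\|z\|_1$ is at most a weighted sum of the $|y_i|$, with weights in $[0,1]$ of total at most $3s$. Any such sum is at most $\|y\|_*$.

### A.3 Proof of Theorem 1

(i) Let $\delta=d_3(p,p')$ and $z_u=p'(u,S)-p(u,S)$. Let $g_i$ and $g_i'$ belong to the two models. For $i=(w,T)\in I(S)$, equation (1) gives
$$\sum_{u\in S}z_ug_i(u)=\sum_{u\in S}p'(u,S)\bigl(g_i(u)-g_i'(u)\bigr)+p'(w,T)-p(w,T).$$
The terms with $u\in T$ in the sum on the right vanish. For $u\notin T$, applying (3) and (2) to $p'$ gives
$$p'(u,S)\,|g_i(u)-g_i'(u)|\le\bigl|p'(u,T+u)g_i(u)-p'(w,T)+p'(w,T+u)\bigr|.$$
The last expression is zero when $p'$ is replaced by $p$, so it is at most $3\delta$. Thus $|\sum_uz_ug_i(u)|\le3(s-1)\delta+\delta\le3s\delta$ for every $i$. Now (7) gives $\|z\|_1\le9s^2\delta$.

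(ii) Take Example 1 with $\theta=1$ and sign vectors $b$ and $-b$. By Appendix B, as $\gamma\to0$ the distance $d_3$ tends to $1/k^2$, while $d$ tends to a limit of at least one. Since $k\ge n/6$, any sufficiently small $\gamma$ proves the claim. ∎

### A.4 Proof of Proposition 2

Fix $S$ and let $h=p(\cdot,S)$. For $i=(w,T)$, define $y_i(x)=\sum_ux_ug_i(u)-p(w,T)$, and put
$$E(S)=\max_{x\in X(S)}\|\hat y(x)-y(x)\|_*.$$
By (1), $y(h)=0$. Suppose that $h\in X(S)$, and let $\tilde x$ solve (5). Then (7) gives
$$\|\tilde x-h\|_1\le\|y(\tilde x)\|_*\le\|\hat y(\tilde x)\|_*+E(S)\le\|\hat y(h)\|_*+E(S)\le2E(S).\tag{8}$$

Write $e=q-p$. For $i=(w,T)$ and $u\in S\setminus T$, define
$$\xi_{iu}=e(w,T+u)+g_i(u)\,e(u,T+u),\qquad\hat\omega_{iu}=\frac{x_u}{q(u,T+u)+\kappa}.$$
For $x\in X(S)$ we have $\hat\omega_{iu}\in[0,2]$. By (2),
$$\hat y_i(x)-y_i(x)=\sum_{u\in S\setminus T}\hat\omega_{iu}\bigl(e(w,T)-\xi_{iu}-\kappa g_i(u)\bigr)-e(w,T).\tag{9}$$

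Now assume $d_3(q,p)\le\kappa$. By (3), $h_u\le p(u,T+u)\le q(u,T+u)+\kappa$, so $h\in X(S)$. Each summand in (9) is at most $8\kappa$ in absolute value, so the whole expression is at most $8s\kappa$ in absolute value. Hence $E(S)\le24s^2\kappa$, and (8) completes the proof. ∎

### A.5 Proof of Theorem 2

We may assume that $\varepsilon$ is rational. Set
$$\kappa=\frac{\varepsilon}{66n^2},\qquad\ell=\log\frac{200n^6}{\beta},\qquad m=\Bigl\lceil\frac{\ell}{n\kappa^2}\Bigr\rceil.$$
Offer every triple to $m$ customers, and every singleton and pair to $nm$ customers. This uses at most $2n^3m=O(n^6\varepsilon^{-2}\log(n/\beta))$ customers. Let $q$ consist of the empirical frequencies. We keep the notation of Appendix A.4.

**Step 1: Individual frequencies.** Consider the following bounds, for all $v\in T$:
$$|e(v,T)|\le\kappa\qquad(|T|\le2),\tag{10}$$
$$|e(v,T)|\le\sqrt n\,\kappa\quad\text{and}\quad|e(v,T)|\le\frac{p(v,T)+\kappa}{2\sqrt n}\qquad(|T|=3).\tag{11}$$
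By Hoeffding's inequality, each instance of (10) or of the first bound in (11) fails with probability at most $2e^{-2nm\kappa^2}\le2e^{-\ell}$.

For the second bound in (11), call its right side $t$. Bernstein's inequality bounds the failure probability by
$$2\exp\Bigl(-\frac{mt^2}{2p(v,T)+2t/3}\Bigr)\le2\exp\Bigl(-\frac{m\kappa}{12n}\Bigr)\le2e^{-\ell},$$
where the last step uses $\kappa\le1/(12n^2)$. There are at most $n^3$ pairs $(v,T)$. So all the bounds hold with probability at least $1-4n^3e^{-\ell}\ge1-\beta/2$. Together with (3), they imply $p(\cdot,S)\in X(S)$ for every $S$.

**Step 2: Linearization.** Assume (10) and (11). Let $B(S)$ be the box of all $x\in[0,1]^S$ such that $x_u\le3(p(u,T+u)+\kappa)$ for every $u\in S$ and every two-element set $T\subseteq S\setminus\{u\}$. This box does not depend on the data, and (11) gives $X(S)\subseteq B(S)$. For $i=(w,T)$ with $|T|=2$, $u\in S\setminus T$ and $x\in B(S)$, put
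$$\omega_{iu}=\frac{x_u}{p(u,T+u)+\kappa}\in[0,3].$$
For $x\in X(S)$, (11) gives $|\omega_{iu}-\hat\omega_{iu}|\le1/\sqrt n$ and $|\xi_{iu}|\le2\sqrt n\,\kappa$. The corresponding summand of (9) equals
$$-\omega_{iu}\xi_{iu}+(\omega_{iu}-\hat\omega_{iu})\xi_{iu}+\hat\omega_{iu}\bigl(e(w,T)-\kappa g_i(u)\bigr),$$
and the last two terms total at most $6\kappa$ in absolute value. When $|T|=1$, each summand of (9) is at most $8\kappa$ in absolute value by (10). Consequently,
$$E(S)\le24n^2\kappa+\max_{x\in B(S)}\max_\sigma Z(S,x,\sigma),$$
where
$$Z(S,x,\sigma)=\sum_{\substack{i=(w,T)\in I(S)\\|T|=2}}\sigma_i\sum_{u\in S\setminus T}\omega_{iu}\xi_{iu}$$
and $\sigma$ ranges over vectors in $\{-1,0,1\}^{I(S)}$ with at most $3s$ non-zero entries.

**Step 3: Cancellation.** This step does not condition on Step 1. Since $Z$ is linear in $x$, it suffices to consider vertices of $B(S)$. There are at most $3^n$ pairs of an assortment and a vertex. Each has at most $(2n^2+1)^{3n}$ vectors $\sigma$. So there are at most $(81n^6)^n$ choices in total.

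Fix one of them. For a triple $T'$, let $k_{T'}$ count the terms $(i,u)$ of $Z$ with $\sigma_i\ne0$ and $T+u=T'$. Then $k_{T'}\le6$ and $\sum_{T'}k_{T'}\le3n^2$.

The variable $Z$ is a sum of independent centered contributions, one for each customer. The contribution of a customer offered $T'$ lies in an interval of length $3k_{T'}/m$. The squared lengths sum to
$$\sum_{T'}\frac{9k_{T'}^2}{m}\le\frac{162n^2}{m}.$$
Hoeffding's inequality gives $\Pr(Z>9n^2\kappa)\le e^{-mn^2\kappa^2}\le e^{-n\ell}$. By a union bound, all the variables $Z$ are at most $9n^2\kappa$, except with probability $(81n^6e^{-\ell})^n\le\beta/2$.

With probability at least $1-\beta$, we therefore have $p(\cdot,S)\in X(S)$ and $E(S)\le33n^2\kappa$ for all $S$. By (8), $d(\tilde p,p)\le66n^2\kappa=\varepsilon$. ∎

### A.6 Proof of Theorem 3

Consider an $(\varepsilon,1/3)$-accurate experiment with $M$ customers. Take Example 1 with $\theta=64\varepsilon\le1/2$. Assign the roles in the example to the products by a uniformly random permutation, and draw $b$ independently and uniformly. Let $p^b$ be the limiting choice probabilities of Appendix B.

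**Step 1: Passing to the limit.** Fix the permutation and $b$. As $\gamma\to0$, the choice probabilities converge to $p^b$ on all assortments. Since $M$ is finite, the law of the observations converges in total variation. So when customers choose according to $p^b$, the output satisfies $d(\tilde p,p^b)\le2\varepsilon$ with probability at least $2/3$.

**Step 2: Reduction to testing.** Let $S^*$ consist of all twins and all negative sources. Estimate $b_j$ by the sign of $\tilde p((j,+),S^*)-\tilde p((j,-),S^*)$, breaking ties arbitrarily. By (17), each wrong sign contributes at least $\theta/(2k)$ to the error on $S^*$. An error of at most $2\varepsilon$ thus permits at most $k/16$ wrong signs. The expected fraction of wrong signs is at most $1/16+1/3<2/5$.

Given the permutation, let $\mathbb P_b$ be the law of the observations and the experiment's internal randomness. Let $b^j$ be $b$ with its $j$th sign reversed. The probabilities of misestimating the $j$th sign under $b$ and under $b^j$ add up to at least $1-\mathrm{TV}(\mathbb P_b,\mathbb P_{b^j})$. Hence the average of this distance over $j$, $b$ and the permutation is at least $1/5$. The inequalities of Pinsker and Jensen give
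$$\operatorname{avg}\ \mathrm{KL}(\mathbb P_b\,\|\,\mathbb P_{b^j})\ge\frac2{25}.\tag{12}$$
Let $S_t$ be the assortment offered to customer $t$. By the chain rule and (18),
$$\mathrm{KL}(\mathbb P_b\,\|\,\mathbb P_{b^j})\le\frac{16\theta^2}{k^4}\sum_{t=1}^M\mathbb E_b\Bigl[|S_t|^3\,\mathbf 1\{S_t\text{ contains pair }j\text{ and no gate}\}\Bigr].\tag{13}$$

**Step 3: The three bounds.** (i) In a fixed experiment, $S_t$ is independent of the permutation. An assortment of size $s\ge2$ contains pair $j$ with probability at most $s^2/n^2$. Given this, its other $s-2$ products avoid the gates with probability at most $2^{-(s-2)}$, because at least half of the remaining products are gates. Since $s^52^{-s}\le132$ for every positive integer $s$, the average of (13) is at most
$$\frac{64\cdot132\,\theta^2M}{k^4n^2}.$$
By (12) and $k\ge n/6$, we obtain $M\ge cn^6/\varepsilon^2$.

(ii) An assortment of at most $\bar s$ products contains at most $\bar s/2$ pairs. So the average of (13) over $j$ is at most $8\theta^2\bar s^4M/k^5$, and (12) gives the claim.

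(iii) An assortment of at most two products that contains a pair contains no source. By (16), its choice probabilities do not depend on $b$. Neither do those of an assortment that contains no pair. Thus $\mathbb P_b=\mathbb P_{b^j}$, contradicting (12). ∎

### A.7 Proof of Theorem 4

The proof has four steps. We enlarge each small assortment until its hitting probabilities can be estimated from every starting state, and write a linear program in the flows. We then show that the true model gives a solution and that every solution is accurate.

**Step 1: Enlarging assortments.** For each assortment $T$ with $|T|\le3$, start from $S=T$. While some $u\in N\setminus S$ has $\tilde p(u,S+u)<\eta$, add it to $S$. Call the final set $S_T$. By (3), each added product satisfies $p(u,S_T)\le\eta+\tau\le2\eta$. Hence
$$p(S_T\setminus T,S_T)\le2n\eta.\tag{14}$$
A *test* is a pair $(A,S)$ where $S=S_T$ for some $T$, and $A$ is either a single product of $T$ or the set $S_T\setminus T$. For each test define
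$$f(u)=\begin{cases}\mathbf 1\{u\in A\},&u\in S\cup\{0\},\\[1mm]\dfrac{\tilde p(A,S)-\tilde p(A,S+u)}{\tilde p(u,S+u)},&u\in N\setminus S,\end{cases}$$
where $\tilde p(A,\cdot)=\sum_{v\in A}\tilde p(v,\cdot)$. The denominators are at least $\eta$. Each of the three values of $\tilde p$ is within $\tau$ of the true one. So (2) gives
$$|f(u)-H_u(A,S)|\le3\tau/\eta=\eta\qquad\text{for all }u\in N_0.\tag{15}$$

**Step 2: The linear program.** Find a distribution $\hat\lambda$ on $N_0$, an admissible circulation $Q$ on $N_0$, and a separate real array $J$ for each test $(A,S)$, such that
$$\begin{aligned}
&|J_{xy}|\le\eta\,Q_{xy}&&(x,y\in N_0),\\
&\sum_yQ_{uy}\bigl(f(u)-f(y)\bigr)=\sum_y(J_{uy}-J_{yu})&&(u\in N\setminus S),\\
&\Bigl|\sum_u\hat\lambda_uf(u)-\tilde p(A,S)\Bigr|\le2\eta.
\end{aligned}$$
There are $O(n^3)$ tests. This is therefore a rational linear system of polynomial size, and a solution can be found in polynomial time if one exists. Return $\hat\lambda$ and $\hat P_{uy}=Q_{uy}/D_u$ for $u\in N$, with $0$ absorbing. By Lemma 1(i), this is an MC model.

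**Step 3: Feasibility.** Take $\hat\lambda=\lambda$ and the circulation of Lemma 1(ii) for the true chain. The third constraint follows from (15) and $\tau\le\eta$.

For a given test, let $\zeta(u)=f(u)-H_u(A,S)$ and $J_{xy}=-Q_{xy}\zeta(y)$. The first constraint follows from (15). For $u\in N\setminus S$, the Laplacian of $H_\cdot(A,S)$ vanishes at $u$. Using flow balance at $u$,
$$(Lf)(u)=(L\zeta)(u)=\sum_yQ_{yu}\zeta(u)-\sum_yQ_{uy}\zeta(y)=\sum_y(J_{uy}-J_{yu}).$$
This is the second constraint.

**Step 4: Accuracy.** Take any solution, and let $\hat H$ and $\hat p$ belong to the returned model. Fix a test, let $U=N\setminus S$, and put $\hat\zeta(u)=f(u)-\hat H_u(A,S)$. This function vanishes outside $U$. If $U\neq\emptyset$, the second constraint says that $L_U\hat\zeta=\sum_{x,y}J_{xy}\chi_{xy}$, with $\chi_{xy}$ as in the proof of Lemma 2. By parts (b) and (a) of that lemma,
$$|\hat\zeta(z)|=\Bigl|\sum_{x,y}J_{xy}(K_{zx}-K_{zy})\Bigr|\le\eta\sum_{x,y}Q_{xy}R_{xy}\le2n\eta.$$
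Together with the third constraint, this gives
$$|\hat p(A,S)-p(A,S)|\le2n\eta+2\eta+\tau\le5n\eta$$
for every test. In particular, (14) yields $\hat p(S_T\setminus T,S_T)\le7n\eta$.

Now apply (3) to both models, with $T\subseteq S_T$. It gives $|\hat p(v,T)-p(v,T)|\le12n\eta$ whenever $v\in T$ and $|T|\le3$. By Theorem 1(i),
$$d(\hat p,p)\le9n^2\cdot12n\eta=\varepsilon.$$

Finally, apply Theorem 2 with accuracy $\tau=\Theta(\varepsilon^2/n^6)$. Its guarantee holds for all assortments simultaneously, so it covers those selected in Step 1. This gives the stated number of customers. ∎

## B Examples

### B.1 Details on Example 1

As $\gamma\to0$, with probability tending to one, a customer visits both twins of a pair before first leaving it, and visits every pair before reaching $0$. The order of first visits therefore converges in law to the following one:

1. The gates, followed by a uniformly random source $u$.
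2. A uniformly random pair $j$, in which $(j,\pm)$ comes first with probability $(1\pm\theta a_ub_j)/2$.
3. The other pairs in uniformly random order, each in uniformly random internal order.
4. The no-purchase option.

Let $p^b$ denote the resulting choice probabilities. The sign $b_j$ affects only the internal order of pair $j$. So it affects choices from $S$ only if $S$ contains pair $j$ and no gate, and then only through the sales of these two twins.

Consider such an assortment. Let $\nu$ be the number of sources in $S$, let $t$ be the number of pairs that meet $S$, and let $\alpha$ be the sum of $a_u$ over the sources outside $S$. Then
$$p^b((j,\pm),S)=\frac{k-\nu}{2kt}\pm\frac{\theta b_j\alpha}{2k^2},\qquad|\alpha|\le\min\{\nu,k-\nu\}.\tag{16}$$
The bound on $\alpha$ holds because the signs of all sources sum to zero.

On a triple that contains a pair we have $|\alpha|\le1$, with equality if the third product is a source. Hence $d_3(p^b,p^{-b})=\theta/k^2$. On the assortment $S^*$ of all twins and all negative sources, $\nu=\alpha=k/2$ and $t=k$, so
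$$p^b((j,\pm),S^*)=\frac{1\pm\theta b_j}{4k}.\tag{17}$$
Hence $d(p^b,p^{-b})\ge\theta$.

Finally, let $\theta\le1/2$ and return to an arbitrary $S$ that contains pair $j$ and no gate. If $\nu=k$, then $\alpha=0$ and $b_j$ has no effect. Otherwise, since $|\alpha|\le k-\nu$ and $t\le k$, both probabilities in (16) are at least $(k-\nu)/(4kt)$. Moreover,
$$\frac{\alpha^2}{k-\nu}\le\frac{2\nu^2}{k}.$$
This follows from $|\alpha|\le\nu$ when $\nu\le k/2$, and from $|\alpha|\le k-\nu$ when $\nu>k/2$. Bounding the Kullback–Leibler divergence by the chi-squared divergence gives
$$\mathrm{KL}\bigl(p^b(\cdot,S)\,\|\,p^{b^j}(\cdot,S)\bigr)\le2\Bigl(\frac{\theta\alpha}{k^2}\Bigr)^2\frac{4kt}{k-\nu}\le\frac{16\theta^2\nu^2t}{k^4}\le\frac{16\theta^2|S|^3}{k^4}.\tag{18}$$
For every other assortment the divergence is zero.
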